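\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Baxter Posets for Every Lattice Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Meehan's characterization of the adjacency posets of diagonal rectangulations to every lattice congruence of the weak order on permutations.
We prove that the linear extensions of a poset on $[n]$ form a class of some congruence if and only if every integer between the two ends of a cover relation is comparable to both ends, and we determine the congruences for which this happens.
As special cases, we replace the five conditions defining Baxter posets by two, and we characterize the strong posets of generic rectangulations.
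We also describe all faces of all quotientopes, and we identify the unlabeled posets that arise from congruence classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $S_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$.
Law and Reading \cite{drec} studied a map $\rho$ from $S_n$ onto the diagonal rectangulations with $n$ rectangles, a family counted by the Baxter numbers.
Each fiber of $\rho$ is the set of linear extensions of a poset on $[n]$, the \emph{adjacency poset} of the rectangulation.
Meehan \cite[Theorem~1.2]{Meehan} proved that the adjacency posets are exactly the \emph{Baxter posets}.
These are defined by five conditions: boundedness, a bound of two on the numbers of upper and lower covers, the avoidance of four patterns along chains, a restriction on intervals with disconnected interior, and the existence of a planar embedding compatible with the labels.

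The fibers of $\rho$ are the classes of a lattice congruence of the right weak order.
Other congruences have classes indexed by binary trees, by permutrees, or by generic rectangulations.
Given any lattice congruence $\Theta$, we call a poset on $[n]$ a \emph{$\Theta$-poset} if its linear extensions form a class of $\Theta$.
Every class arises from such a poset.
In this paper, we characterize the $\Theta$-posets for every $\Theta$.

Several parts of this picture are known.
Pilaud \cite[Section~2.4]{Pilaud} gave an insertion map that computes the cover relations of the $\Theta$-poset from a permutation in its class (see also \cite[Section~2.4]{BNP}).
Asinowski, Cardinal, Felsner, and Fusy \cite{ACFF} constructed the posets belonging to generic rectangulations, which they call \emph{strong posets}, and proved that they are planar lattices.
Closest to our work, Barnard, Novelli, and Pilaud \cite{BNP} characterized the $\Theta$-posets when $\Theta$ is \emph{simple}, meaning that the Hasse diagrams of the $\Theta$-posets have no cycles.
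Their answer is in terms of separating trees and of mandatory and forbidden arcs, and our statements are modeled on it.
For $n\geq 5$, neither rectangulation congruence is simple.

Throughout, the word \emph{between} refers to numerical order and is strict, while \emph{above} and \emph{below} refer to the poset under discussion.
An \emph{arc} consists of two distinct endpoints $i,j\in[n]$ and an ordered partition $(A,B)$ of the integers between them, with empty parts allowed.
When two adjacent entries $i$ and $j$ of a permutation are transposed, the \emph{arc of the transposition} has endpoints $i$ and $j$, with $A$ consisting of the intermediate values that precede the two entries and $B$ of those that follow.
Reading \cite{arcs} showed that whether the two permutations are congruent depends only on this arc.
If they are, then $\Theta$ \emph{contracts} the arc.

It is convenient to state the next definition for a \emph{preposet} $Q$, that is, a reflexive and transitive relation $\leq_Q$.
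We write $i<_Q j$ if $i\leq_Q j$ and $j\nleq_Q i$.

\begin{definition}\label{def:clear}
Two distinct elements $i,j$ of a preposet on $[n]$ form a \emph{clear pair} if every integer between them is strictly below both or strictly above both.
The \emph{arc of the pair} has endpoints $i$ and $j$, with $A$ the set of integers of the first kind and $B$ the set of integers of the second kind.
A \emph{gap} is a clear pair whose elements are incomparable.
\end{definition}

A cover relation of a poset is clear exactly when every integer between its ends is comparable to both ends.
Examples appear in Figure~\ref{fig:examples}.
Our main result is the following.

\begin{theorem}\label{thm:main}
For a poset $P$ on $[n]$, the following are equivalent:
\begin{enumerate}
\item[(a)] $P$ is a $\Theta$-poset for some lattice congruence $\Theta$.
\item[(b)] Every cover relation of $P$ is clear.
\item[(c)] The connected components of $P$ are intervals of integers, and each minimal upper bound and each maximal lower bound of two incomparable elements lies between them.
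\end{enumerate}
Given $\Theta$, the poset $P$ is a $\Theta$-poset if and only if these conditions hold, $\Theta$ contracts the arc of every gap, and $\Theta$ contracts the arc of no cover relation.
\end{theorem}

\begin{figure}
\begin{tikzpicture}[scale=.7, every node/.style={inner sep=2pt}]
\node (a2) at (0,0) {$2$};
\node (a1) at (-1,1.2) {$1$};
\node (a4) at (1,1.2) {$4$};
\node (a3) at (0,2.4) {$3$};
\draw (a2)--(a1)--(a3)--(a4)--(a2);

\node (b2) at (5,-.6) {$2$};
\node (b4) at (5,.6) {$4$};
\node (b1) at (4,1.8) {$1$};
\node (b5) at (6,1.8) {$5$};
\node (b3) at (5,3) {$3$};
\draw (b2)--(b4)--(b1)--(b3)--(b5)--(b4);

\node (c3) at (9,0) {$3$};
\node (c1) at (9,1.2) {$1$};
\node (c2) at (10,2.4) {$2$};
\node (c4) at (11,1.2) {$4$};
\draw (c3)--(c1)--(c2)--(c4);
\end{tikzpicture}
\caption{Left: a Baxter poset, with gap $\{1,4\}$.
Middle: a strong poset, with gap $\{1,5\}$.
Right: a poset whose cover relation $4\lessdot 2$ is not clear.
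Its linear extensions form the interval $[3142,4312]$, which is therefore a class of no congruence.}
\label{fig:examples}
\end{figure}

To apply Theorem~\ref{thm:main} to rectangulations, we follow \cite{grec} and call a maximal run of consecutive integers contained in $A$, or contained in $B$, a \emph{clump} of the arc.
A poset is \emph{bounded} if it has a least and a greatest element.

\begin{theorem}\label{thm:rect}
Let $P$ be a poset on $[n]$.
\begin{enumerate}
\item[(a)] $P$ is the adjacency poset of a diagonal rectangulation if and only if $P$ is bounded and, for each cover relation $i\lessdot_P j$, the integers between $i$ and $j$ are all below $i$ or all above $j$.
\item[(b)] $P$ is the strong poset of a generic rectangulation if and only if every cover relation is clear and its arc has at most two clumps, and the arc of every gap has at least three clumps.
\end{enumerate}
\end{theorem}

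Part (a) shortens the definition of a Baxter poset to two conditions, neither of which mentions an embedding.

The $\Theta$-posets index the maximal cones of a fan, the \emph{quotient fan} of $\Theta$ \cite{fans}, which is the normal fan of a polytope called a \emph{quotientope} \cite{PS}.
The other cones, and so the other faces of the quotientope, are indexed by preposets, which we call \emph{$\Theta$-preposets} (see Section~\ref{background}).
These cones can be viewed as congruence classes of the facial weak order \cite{DHP}.
Barnard, Novelli, and Pilaud characterized the $\Theta$-preposets for simple congruences, and they point out that no combinatorial model was available for the faces of an arbitrary quotientope \cite[Section~1]{BNP}.
We obtain Theorem~\ref{thm:main} from such a model.

\begin{definition}\label{def:sep}
A preposet $Q$ on $[n]$ is \emph{separating} if it satisfies the following conditions:
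\begin{enumerate}
\item If $i\leq_Q j$ and $k$ is between $i$ and $j$, then $k$ is comparable to $i$ or to $j$.
\item If $a$ and $b$ are incomparable and $a,b\leq_Q c$, then some $m$ between $a$ and $b$ satisfies $a,b\leq_Q m\leq_Q c$.
The same holds with $\leq_Q$ reversed.
\end{enumerate}
\end{definition}

For posets, Condition 1 is the condition of Bj\"orner and Wachs \cite{BW} for the linear extensions to form an interval of the weak order.
Condition 2 plays the role of Meehan's embedding condition and of the separation property of the trees in \cite{BNP}.

\begin{theorem}\label{thm:faces}
For a lattice congruence $\Theta$ and a preposet $Q$ on $[n]$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Q$ is a $\Theta$-preposet.
\item[(b)] $Q$ is separating, and a clear pair of $Q$ is a gap if and only if $\Theta$ contracts its arc.
\item[(c)] $Q$ is generated by relations $i\leq_Q j$ that are clear pairs with uncontracted arcs, and $\Theta$ contracts the arc of every gap.
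\end{enumerate}
Moreover, $Q$ is a $\Theta$-preposet for some $\Theta$ if and only if $Q$ is separating.
\end{theorem}

Our last result removes the labels.
Let $\hat P$ be obtained from $P$ by adjoining a new least element $\hat 0$ and a new greatest element $\hat 1$.
A poset is \emph{planar} if it has a Hasse diagram without crossing edges.

\begin{theorem}\label{thm:shape}
A finite nonempty poset $P$ is isomorphic to a $\Theta$-poset for some $\Theta$ if and only if $\hat P$ is a planar lattice and each element of $P$ has at most two upper covers and at most two lower covers in $P$.
\end{theorem}

\begin{remark}
The bound on covers can also be read off from the description of $\Theta$-posets by two noncrossing arc diagrams in \cite[Section~2.3]{BNP}.
Planarity was proved for diagonal rectangulations in \cite{Meehan} and for generic rectangulations in \cite[Proposition~9]{ACFF}.
Theorem~\ref{thm:shape} says that both properties hold for all congruences and that they are the only restrictions on the unlabeled poset.
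Here the congruence is allowed to vary.
We do not determine which unlabeled posets occur for one fixed congruence.
\end{remark}

Section~\ref{background} collects the facts we need about congruences.
In Section~\ref{points}, we compute the cone of the quotient fan that contains a given point in its relative interior.
Theorems~\ref{thm:faces} and~\ref{thm:main} are proved in Section~\ref{char}, Theorem~\ref{thm:rect} in Section~\ref{rect}, and Theorem~\ref{thm:shape} in Section~\ref{shape}.

\section{Lattice Congruences and Arcs}\label{background}

The \emph{right weak order} compares permutations by containment of their sets of inverted pairs of values.
It is a lattice, and its cover relations are transpositions of adjacent entries.
A \emph{lattice congruence} is an equivalence relation compatible with meets and joins.
Its classes are intervals, so each class is connected under adjacent transpositions.
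The set of linear extensions of a poset is also connected under adjacent transpositions.

Consider an arc with endpoints $i,j$ and parts $(A,B)$.
Choosing two distinct elements of $A\cup B\cup\{i,j\}$ as new endpoints, and restricting $A$ and $B$ to the integers between them, gives a \emph{subarc}.
The following theorem of Reading is stated in this form in \cite[Section~3.2]{HM}.

\begin{theorem}[{\cite[Section~4]{arcs}}]\label{thm:arcs}
For each lattice congruence $\Theta$ there is a set of arcs, called uncontracted, such that two permutations differing by an adjacent transposition are incongruent exactly when the arc of the transposition is uncontracted.
This gives a bijection between lattice congruences and sets of arcs closed under passing to subarcs.
\end{theorem}

The \emph{cone} of a preposet $Q$ is
\[
C(Q)=\{x\in\mathbb R^n : x_i\leq x_j \text{ whenever } i\leq_Q j\}.
\]
Its relative interior consists of those of its points that satisfy $x_i<x_j$ whenever $i<_Q j$.
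The cone determines the preposet, since $i\leq_Q j$ if and only if $x_i\leq x_j$ on all of $C(Q)$.
Viewing $\sigma=\sigma_1\cdots\sigma_n$ as a total order, we call $C(\sigma)$ a \emph{chamber}.
The cone of a poset is the union of the chambers of its linear extensions.

\begin{theorem}[{\cite[Theorem~1.1]{fans}}]\label{thm:fan}
For each class of a lattice congruence $\Theta$, form the union of the chambers of its members.
These unions are the maximal cones of a complete fan.
\end{theorem}

This is the quotient fan, and $Q$ is a \emph{$\Theta$-preposet} if $C(Q)$ is one of its cones.
A poset is thus a $\Theta$-preposet if and only if it is a $\Theta$-poset.

We close this section with a property of separating preposets.
A \emph{block} of $Q$ is a class of the equivalence relation $i\leq_Q j\leq_Q i$.
The blocks form a poset.

\begin{lemma}\label{lemma:generated}
A separating preposet $Q$ is generated by the relations $i\leq_Q j$ that are clear pairs.
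\end{lemma}

\begin{proof}
Two numerically consecutive elements of a block form a clear pair, because Condition 1 makes each integer between them comparable to the block.
It therefore suffices to find, whenever a block $Y$ covers a block $X$, a clear pair with one element in each.

Choose $i\in X$ and $j\in Y$ with $|i-j|$ minimal, and let $k$ be between $i$ and $j$.
Then $k\notin X\cup Y$, and $i<_Q k<_Q j$ is impossible.
Suppose that neither $k<_Q i$ nor $j<_Q k$.
By Condition 1, either $k<_Q j$ and $k$ is incomparable to $i$, or $i<_Q k$ and $k$ is incomparable to $j$.
In the first case, Condition 2 gives an $m$ between $i$ and $k$ with $i,k\leq_Q m\leq_Q j$.
Since $k\nleq_Q i$, we have $m\notin X$, so $m\in Y$.
This contradicts the minimality of $|i-j|$.
The second case is dual.
\end{proof}

\section{The Preposet of a Point}\label{points}

Fix a lattice congruence $\Theta$ and a point $x\in\mathbb R^n$.
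We write $i\to j$, and call this a \emph{link} of length $|i-j|$, if some uncontracted arc with endpoints $i,j$ and parts $(A,B)$ satisfies
\[
x_a\leq x_i\leq x_j\leq x_b \qquad\text{for all } a\in A \text{ and } b\in B.
\]
(The inequality $x_i\leq x_j$ is required even if $A$ or $B$ is empty.)
We say that the arc \emph{witnesses} the link.
Let $Q(x)$ be the preposet generated by the links.
When the coordinates of $x$ are distinct, the links are the pairs from which Pilaud's insertion map \cite[Section~2.4]{Pilaud} selects the cover relations.
We allow ties in order to reach every cone of the fan.

If $i\leq_{Q(x)} j$, then $x_i\leq x_j$.
If in addition $x_i=x_j$, then every link in a path from $i$ to $j$ can be reversed.
Hence $x$ lies in the relative interior of $C(Q(x))$.

\begin{lemma}\label{lemma:path}
Consider an uncontracted arc with endpoints $p,q$ and parts $(A,B)$, where $x_p\leq x_q$.
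Suppose that, for $t=x_p$ or for $t=x_q$, we have $x_a\leq t\leq x_b$ for all $a\in A$ and $b\in B$.
Then there is a path from $p$ to $q$ made of links of length at most $|p-q|$.
\end{lemma}

\begin{proof}
We treat $t=x_q$, the other case being dual, and use induction on $|p-q|$.
If $x_a\leq x_p$ for all $a\in A$, then $p\to q$.
Otherwise choose $a\in A$ with $x_a$ maximal, so that $x_p<x_a\leq x_q$.
The subarc with endpoints $p,a$ satisfies the hypothesis with $t=x_a$, and the subarc with endpoints $a,q$ satisfies it with $t=x_q$.
Both are uncontracted by Theorem~\ref{thm:arcs}, and we concatenate the resulting paths.
\end{proof}

\begin{lemma}\label{lemma:link}
Let $i\to j$ be a link witnessed by an arc with parts $(A,B)$.
There are paths of strictly shorter links from each $a\in A$ to both $i$ and $j$, and from both $i$ and $j$ to each $b\in B$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:path} to the subarc joining $a$ or $b$ to $i$, with $t=x_i$, and to the subarc joining $a$ or $b$ to $j$, with $t=x_j$.
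\end{proof}

\begin{proposition}\label{prop:necessary}
The preposet $Q=Q(x)$ is separating, and a clear pair of $Q$ is comparable if and only if its arc is uncontracted.
\end{proposition}

\begin{proof}
Let $i\leq_Q j$, and let $k$ be between $i$ and $j$.
A path of links from $i$ to $j$ either visits $k$ or contains a link $u\to v$ with $k$ between $u$ and $v$.
In the latter case, Lemma~\ref{lemma:link} gives $k\leq_Q u\leq_Q j$ or $i\leq_Q v\leq_Q k$.
This proves Condition 1.

For Condition 2, we treat upper bounds, since lower bounds are dual.
Let $a<b$ be incomparable, with $a,b\leq_Q c$.
If $c$ is between $a$ and $b$, take $m=c$.
Otherwise, by symmetry, assume that $c>b$.
A path of links from $a$ to $c$ avoids $b$, so it contains a link $u\to v$ with $u<b<v$.
Let $(A,B)$ be the parts of a witness.
If $b\in B$, then Lemma~\ref{lemma:link} gives $a\leq_Q v\leq_Q b$, which is false.
Thus $b\in A$, and $a,b\leq_Q u\leq_Q c$.
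In particular $u\neq a$, and if $u>a$ we take $m=u$.

Suppose that $u<a$.
Then $a\in A$, because $a\in B$ would give $b\leq_Q u\leq_Q a$.
Among the elements $m\in A$ with $a\leq m\leq b$, choose one with $x_m$ maximal.
Lemma~\ref{lemma:path}, applied with $t=x_m$ to the subarcs joining $a$ and $b$ to $m$, gives $a,b\leq_Q m$.
Hence $m\notin\{a,b\}$, and so $m$ is between $a$ and $b$.
Finally, $m\leq_Q u\leq_Q c$ by Lemma~\ref{lemma:link}.

Now let $\{i,j\}$ be a clear pair with $x_i\leq x_j$, whose arc has parts $(A,B)$.
If this arc is uncontracted, then it witnesses $i\to j$.
Conversely, if $i$ and $j$ are comparable, then $i\leq_Q j$.
Each term $z$ of a path of links from $i$ to $j$ satisfies $i\leq_Q z\leq_Q j$, so no term is between $i$ and $j$.
The path therefore contains a link $u\to v$ such that $i$ and $j$ both lie in the closed numerical interval with ends $u$ and $v$.
For $a\in A$ we have $a<_Q i\leq_Q u$, so $x_a<x_u$.
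Likewise $x_b>x_v$ for $b\in B$.
It follows that the arc of $\{i,j\}$ is a subarc of the witness of $u\to v$, and so it is uncontracted.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $Q$ satisfies condition (c) of Theorem~\ref{thm:faces}, then $Q(x)=Q$ for every $x$ in the relative interior of $C(Q)$.
\end{proposition}

\begin{proof}
Each of the generating relations in (c) is a link, so $Q\subseteq Q(x)$.
For a contradiction, let $i\to j$ be a shortest link with $i\nleq_Q j$.
We cannot have $j<_Q i$, since $x_i\leq x_j$.
Thus $i$ and $j$ are incomparable in $Q$.
Let $(A,B)$ be the parts of a witness.
By Lemma~\ref{lemma:link} and the minimality of the link, each element of $A$ is below both $i$ and $j$ in $Q$, and each element of $B$ is above both.
These relations are strict because $i$ and $j$ are incomparable.
So $\{i,j\}$ is a gap of $Q$ whose arc is the uncontracted witness, contrary to (c).
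\end{proof}

Proposition~\ref{prop:necessary} and Lemma~\ref{lemma:generated} show that each $Q(x)$ satisfies (c), so Proposition~\ref{prop:sufficient} applies to it.

\begin{proposition}\label{prop:cone}
For each $y\in\mathbb R^n$, the cone of the quotient fan containing $y$ in its relative interior is $C(Q(y))$.
\end{proposition}

\begin{proof}
We begin with the maximal cones.
For $\sigma\in S_n$, write $Q(\sigma)$ for the preposet of the point with $x_{\sigma_s}=s$ for all $s$.
Then $P=Q(\sigma)$ is a poset, and $\sigma$ is a linear extension of $P$.
Let $\tau$ be any linear extension of $P$, so that $Q(\tau)=P$ by Proposition~\ref{prop:sufficient}.
Suppose that $i$ immediately precedes $j$ in $\tau$, and let $\tau'$ be obtained by transposing them.
At the point of $\tau$, a path of links from $i$ to $j$ must be a single link, and its only possible witness is the arc of the transposition.
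Hence $\tau'$ is a linear extension of $P$ if and only if this arc is contracted, that is, if and only if $\tau'$ is congruent to $\tau$.
Both the class of $\sigma$ and the set of linear extensions of $P$ are connected under adjacent transpositions, so they coincide.
Thus the maximal cones of the fan are the cones $C(Q(\sigma))$.

Now let $F$ be the cone of the fan containing $y$ in its relative interior.
By Theorem~\ref{thm:fan}, $F$ is a face of every maximal cone containing $y$.
Choose one such cone $C(P)$, with $P=Q(\sigma)$.
It is defined by the inequalities $x_i\leq x_j$ for $i\lessdot_P j$.
Therefore $F=C(R)$, where $R$ is generated by the cover relations of $P$ and the reverses of those cover relations for which $y_i=y_j$.
Each cover relation of $P$ is clear by Lemma~\ref{lemma:generated}, and its arc is uncontracted by Proposition~\ref{prop:necessary}.
Since $y\in C(P)$, each generator of $R$ is a link at $y$.
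Hence $R\subseteq Q(y)$.

Conversely, let $i\to j$ be a link at $y$, whose witness has parts $(A,B)$.
List $[n]$ by increasing coordinates of $y$, breaking ties in favor of $A$, then $i$, then $j$, then $B$.
The resulting permutation $\tau$ satisfies $i\leq_{Q(\tau)} j$ and $y\in C(Q(\tau))$.
Thus $F\subseteq C(Q(\tau))$, so $x_i\leq x_j$ on $F$.
This means that $i\leq_R j$, and we conclude that $R=Q(y)$.
\end{proof}

\section{Characterization of Congruence Posets}\label{char}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
By Proposition~\ref{prop:cone}, the $\Theta$-preposets are exactly the preposets $Q(x)$.
So (a) implies (b) by Proposition~\ref{prop:necessary}, (b) implies (c) by Lemma~\ref{lemma:generated}, and (c) implies (a) by Proposition~\ref{prop:sufficient}.

It remains to find a congruence for a given separating preposet $Q$.
By Theorem~\ref{thm:arcs}, there is a congruence whose uncontracted arcs are the subarcs of the arcs of comparable clear pairs of $Q$.
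To verify (b), we must show that the arc of a gap $\{a,b\}$ is never a subarc of the arc of a clear pair $i\leq_Q j$.
Suppose that it is, and let $(A,B)$ be the parts of the arc of $\{i,j\}$.
Every element of $A\cup\{i\}$ is below every element of $B\cup\{j\}$, so $a$ and $b$ belong to the same one of these two sets.
By duality, assume that $a,b\leq_Q i$.
Condition 2 gives an $m$ between $a$ and $b$ with $a,b\leq_Q m\leq_Q i$.
Then $m\in A$, whereas $m$ belongs to the second part of the arc of $\{a,b\}$.
This is a contradiction.
\end{proof}

In particular, the congruences for which a given separating preposet occurs form an interval in the lattice of congruences, since (b) prescribes some arcs to be contracted and others to be uncontracted.
The analogous statement for separating trees and simple congruences is in \cite{BNP}.

For a poset, Condition 2 of Definition~\ref{def:sep} says that minimal upper bounds and maximal lower bounds of incomparable pairs lie between them.
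The next three lemmas show that Condition 1 then follows as soon as the components are intervals.

\begin{lemma}\label{lemma:bound}
Let $P$ be a poset satisfying Condition 2.
Suppose that $i$ and $j$ are comparable, that both are incomparable to $k$, and that $i,j,k$ have a common upper bound or a common lower bound.
Then $k$ is not between $i$ and $j$.
\end{lemma}

\begin{proof}
Condition 2 is preserved by dualizing $P$ and by reversing the numerical order.
So assume, for a contradiction, that there is a common upper bound, that $i<_P j$, and that $i<k<j$.
Let $m$ be a minimal upper bound of $k$ and $j$, and let $m'\leq_P m$ be a minimal upper bound of $i$ and $k$.
Then $i<m'<k<m<j$.
The elements $m'$ and $j$ are incomparable: $m'\leq_P j$ would give $k\leq_P j$, and $j\leq_P m'$ would give $m'=m$.
Let $i'\geq_P i$ be a maximal lower bound of $m'$ and $j$, so that $m'<i'<j$.
Since $i\leq_P i'\leq_P j$, the element $i'$ is incomparable to $k$.
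Also, $m'$ is a minimal upper bound of $i'$ and $k$, because every upper bound of $i'$ is an upper bound of $i$.
But $m'$ is numerically smaller than both $i'$ and $k$.
\end{proof}

A \emph{fence} is a sequence $z_0,\ldots,z_r$ of distinct elements, with $r\geq 2$, in which $z_s$ and $z_t$ are comparable exactly when $|s-t|\leq 1$.
Each inner term is a \emph{peak}, above both of its neighbors, or a \emph{valley}, below both.

\begin{lemma}\label{lemma:fence}
If $z_0,\ldots,z_r$ is a fence in a poset satisfying Condition 2, then $z_0$ is not between $z_2$ and $z_r$.
\end{lemma}

\begin{proof}
Assume that $r\geq 3$.
For $t=1,\ldots,r-1$ in turn, modify $z_t$ as follows.
If it is a peak, lower it to a minimal upper bound $z_t'$ of its two current neighbors.
If it is a valley, raise it to a maximal lower bound of them.

Each step leaves a fence.
Indeed, for a peak, any term below $z_t'$ is below $z_t$, and any term above $z_t'$ is comparable to both neighbors of $z_t$.
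The case of a valley is dual.
Each step also preserves the minimality or maximality of the preceding term.
By Condition 2, every inner term of the final fence is between its neighbors, so the final fence is numerically monotone.

The term $z_2$ is changed only once, to a comparable element $z_2'$.
Both $z_2$ and $z_2'$ are incomparable to $z_0$, and the term in position $1$ is a common upper or lower bound of $z_0,z_2,z_2'$.
By Lemma~\ref{lemma:bound}, $z_2$ lies on the same numerical side of $z_0$ as $z_2'$, and hence on the same side as $z_r$.
\end{proof}

\begin{lemma}\label{lemma:connected}
A poset on $[n]$ that satisfies Condition 2, and whose connected components are intervals of integers, satisfies Condition 1.
\end{lemma}

\begin{proof}
Suppose that $i$ and $j$ are comparable, and that $k$ is between them and incomparable to both.
Then $k$ is in the component of $i$ and $j$.
Take a shortest path $k=z_0,\ldots,z_r$ from $k$ to the set $\{i,j\}$ in the comparability graph.
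It is a fence.
Let $w$ be the element of $\{i,j\}$ other than $z_r$, and note that $w$ is incomparable to $z_0,\ldots,z_{r-2}$.

If $w$ is incomparable to $z_{r-1}$, then $z_0,\ldots,z_r,w$ is a fence.
If $w$ is comparable to $z_{r-1}$ and $r\geq 3$, then $z_0,\ldots,z_{r-1},w$ is a fence.
In both cases, Lemma~\ref{lemma:fence} places $z_r$ and $w$ on the same side of $k$ as $z_2$, a contradiction.
In the remaining case, $r=2$ and $z_1$ is comparable to each of $i,j,k$.
Since $k$ is incomparable to $i$ and $j$, the element $z_1$ is above all three or below all three.
This contradicts Lemma~\ref{lemma:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that each of (a), (b), and (c) is equivalent to $P$ being separating.
For (a), this is part of Theorem~\ref{thm:faces}.
For (c), it follows from Lemma~\ref{lemma:connected}, together with the observation that Condition 1 forces the components to be intervals.

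A set of relations generating a poset contains all of its cover relations.
So a separating poset satisfies (b), by Lemma~\ref{lemma:generated}.
Conversely, assume (b).
If $i<_P j$ and $k$ is between $i$ and $j$, then a saturated chain from $i$ to $j$ visits $k$ or has a cover relation with $k$ between its ends.
In either case, $k$ is comparable to $i$ or $j$.
Next, let $m$ be a minimal upper bound of incomparable elements $a<b$, and suppose that $m>b$.
A saturated chain from $a$ to $m$ avoids $b$, so it contains a cover relation $u\lessdot_P v$ with $b$ between $u$ and $v$.
As $b$ is not above $a$, clearness gives $b<_P u$.
Then $u$ is an upper bound of $a$ and $b$ strictly below $m$, which is impossible.
The case $m<a$ and the case of lower bounds are symmetric.
Thus $P$ is separating.

The last assertion is the equivalence of (a) and (c) in Theorem~\ref{thm:faces}.
\end{proof}

\begin{remark}
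The two simplifications in Theorem~\ref{thm:main} do not carry over to preposets.
The preposet in which $2$ and $3$ are incomparable and lie below the block $\{1,4\}$ is generated by clear pairs, but it fails Condition 2.
The preposet in which $3$ and the chain $1<_Q 5$ lie below the block $\{2,4\}$, with no other relations, is connected and satisfies Condition 2, but it fails Condition 1.
\end{remark}

\section{Diagonal and Generic Rectangulations}\label{rect}

For $k\geq 1$, the arcs with at most $k$ clumps are closed under passing to subarcs.
Let $\Theta_k$ be the congruence with these uncontracted arcs.
The minimal elements of its classes are the $k$-clumped permutations of \cite{grec}.

By \cite[Proposition~6.3]{drec}, the fibers of $\rho$ are generated by the adjacent transpositions that have an intermediate value on each side.
These are the transpositions whose arcs have at least two clumps.
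The linear extensions of an adjacency poset form a fiber of $\rho$ \cite[Remark~6.7]{drec}, so the adjacency posets are the $\Theta_1$-posets.

Similarly, by \cite[Proposition~4.3]{grec}, the fibers of Reading's map onto generic rectangulations are generated by the adjacent transpositions that have three intermediate values $a<b<c$, with $b$ on one side and $a,c$ on the other.
These are the transpositions whose arcs have at least three clumps.
The linear extensions of a strong poset form a fiber of this map \cite[Section~4]{ACFF}, so the strong posets are the $\Theta_2$-posets.

\begin{proposition}\label{prop:bounded}
For $k\geq 1$, every $\Theta_k$-preposet has a least and a greatest block.
Conversely, if a separating preposet has a least and a greatest block, then the arc of each gap has at least two clumps.
\end{proposition}

\begin{proof}
Consider $Q(x)$, and choose $p$ with $x_p$ minimal.
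For each $q\neq p$, the arc with endpoints $p,q$ and $A=\varnothing$ is uncontracted, so $p\leq_{Q(x)} q$ by Lemma~\ref{lemma:path}.
A greatest block is found dually.
For the converse, the elements of a gap have a common lower bound and a common upper bound.
Condition 2 then shows that both parts of its arc are nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Part (b) is Theorem~\ref{thm:main} for $\Theta_2$.
In part (a), the condition on cover relations says that each is clear and that its arc has at most one clump.
By Theorem~\ref{thm:main} and Proposition~\ref{prop:bounded}, every $\Theta_1$-poset satisfies this condition and is bounded.
Conversely, a bounded poset satisfying this condition is separating, and $\Theta_1$ contracts the arcs of its gaps by Proposition~\ref{prop:bounded}.
It is therefore a $\Theta_1$-poset.
\end{proof}

The quotientopes of $\Theta_1$ and $\Theta_2$ are the weak and strong rectangulotopes of Cardinal and Pilaud \cite{CP}, and Theorem~\ref{thm:faces} describes their faces.
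For example, by Proposition~\ref{prop:bounded}, the faces of the weak rectangulotope correspond to the separating preposets that have a least and a greatest block and in which the arc of each comparable clear pair has at most one clump.

\section{Unlabeled Separating Posets}\label{shape}

We use the classical fact that a finite lattice is planar if its order is the intersection of two total orders \cite{BFR}.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $P$ be a $\Theta$-poset.
Suppose that an element $m$ has three lower covers $u<v<w$.
It is a minimal upper bound of any two of them, so Condition 2 gives both $m<v$ and $v<m$.
Hence there are at most two lower covers, and dually at most two upper covers.

Suppose next that two elements $a,b$ have distinct minimal upper bounds $c<d$.
Then $c$ and $d$ are incomparable.
Choose maximal lower bounds $a'\geq_P a$ and $b'\geq_P b$ of $c$ and $d$.
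We have $a'\neq b'$ by the minimality of $c$, so $a'$ and $b'$ are incomparable, and $c$ is a minimal upper bound of them.
By Condition 2, $a'$ and $b'$ are both between $c$ and $d$, while $c$ is between $a'$ and $b'$.
This is impossible, so $\hat P$ is a lattice.
The linear extensions of $P$ form an interval $[\sigma,\psi]$ of the weak order, and so $P$ is the intersection of the total orders $\sigma$ and $\psi$ \cite[Proposition~4.1]{Meehan}.
It follows that $\hat P$ is also an intersection of two total orders, and therefore it is planar.

For the converse, fix a planar Hasse diagram of $\hat P$, perturbed so that the elements have distinct heights.
Sweep a horizontal line upward from $\hat 0$ to $\hat 1$.
The edges cut the line into open intervals, two of them unbounded, and we call the area swept out by one such interval a \emph{strip}.
When the line passes an element $z\in P$, the one or two edges below $z$ are replaced by the one or two edges above $z$.
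If there are two edges below $z$, the strip they enclose \emph{ends at $z$}.
If there are two edges above $z$, the strip they enclose \emph{begins at $z$}.
All other strips continue, including the strips $\ell(z)$ and $r(z)$ immediately left and right of $z$.

During the sweep, we assign a real number $h$ to each strip and to each element of $P$, in such a way that the values of the strips on the line always increase from left to right.
The strips just above $\hat 0$ receive any increasing values.
If a strip ends at $z$, let $h(z)$ be its value.
Otherwise, choose $h(z)$ strictly between $h(\ell(z))$ and $h(r(z))$.
If a strip begins at $z$, give it the value $h(z)$.
Thus, for every $z\in P$,
\begin{equation}\label{eq:strips}
\begin{gathered}
h(\ell(z))<h(z)<h(r(z)),\\
\text{and each strip that begins or ends at $z$ has value $h(z)$.}
\end{gathered}
\end{equation}

Let $m\in P$ be a minimal upper bound of incomparable elements $a$ and $b$.
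No lower cover of $m$ is above both $a$ and $b$.
So $m$ has exactly two lower edges, and we may assume that all saturated chains from $a$ arrive by the left one and all saturated chains from $b$ by the right one.
We will show that $h(a)<h(m)<h(b)$.

We first claim that if $a\leq_P z<_P m$, then the upper end $w$ of the rightmost upper edge of $z$ satisfies $w\leq_P m$.
Let $D$ be a saturated chain from $z$ to $m$, and let $E$ be a saturated chain from $\hat 0$ through $b$ to $m$.
A common element of $D$ and $E$ is above $a$ and comparable to $b$, so it must be $m$.
Hence $D$ runs strictly left of $E$ until they meet at $m$.
If the edge from $z$ to $w$ is in $D$, the claim is clear.
Otherwise, this edge starts to the right of $D$ and to the left of $E$.
By planarity, any saturated chain that continues it to $\hat 1$ meets $D$ or $E$ at an element other than $z$.
That element is weakly above $w$ and weakly below $m$, which proves the claim.

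By the claim, the path that starts at $a$ and always takes the rightmost upper edge reaches $m$, and it does so by the left lower edge.
Consider the strips immediately right of the edges of this path.
The first is $r(a)$, and the last is the strip ending at $m$.
At each intermediate element $z$, the strip beside the arriving edge is either $r(z)$ or the strip ending at $z$, and the strip beside the departing edge is $r(z)$.
By \eqref{eq:strips}, the values of these strips weakly increase, so $h(a)<h(r(a))\leq h(m)$.
The mirror argument gives $h(m)<h(b)$.
Since \eqref{eq:strips} is unchanged when the diagram is turned upside down, the same reasoning applies to maximal lower bounds.

Finally, label the elements of $P$ by $1,\ldots,n$, one connected component at a time, listing each component by increasing value of $h$ and breaking ties arbitrarily.
The labeled poset satisfies (c) of Theorem~\ref{thm:main}, so it is a $\Theta$-poset for some $\Theta$.
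\end{proof}

\end{document}
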